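\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\K}{\mathrm K}
\newcommand{\sR}{\mathsf R}
\newcommand{\st}{\mathsf t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Positivity of localized Hirzebruch classes]
{Positivity of localized Hirzebruch classes of Schubert cells and Borel orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hirzebruch class of a torus-stable subvariety, localized at an isolated
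fixed point, is a rational function of a parameter $y$ and of the exponentials
of the tangent weights $\omega$. Weber found in many examples that for Schubert
varieties its numerator has nonnegative coefficients in the variables $-1-y$ and
$e^{-\omega}-1$, and left the general case open. We prove this positivity for
all Schubert cells and Schubert varieties, in every flag manifold. We then
determine how far it extends: the Borel orbits of a smooth projective toroidal
spherical variety have this property if and only if the variety has minimal
rank. In minimal rank the positivity also holds for singular toroidal varieties,
so that toric varieties and flag manifolds become the two extreme cases of one
theorem. The proofs use a Demazure-Lusztig recursion, which expresses the
localized classes as sums over walks on the set of Borel orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
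Let $X$ be a smooth quasi-projective complex variety with an action of a torus
$T$, and let $p\in X$ be an isolated fixed point, with tangent weights
$\omega_1,\dots,\omega_n$. A $T$-stable locally closed subset $Z\subseteq X$ has
a motivic Chern class $MC_y(Z)\in \K_T(X)[y]$, constructed by Brasselet,
Sch\"urmann and Yokura \cite{BSY} and made equivariant in \cite{FRW,AMSS1}.
The {\em localized Hirzebruch class} of $Z$ at $p$ is
\[
h_Z(p):=\frac{MC_y(Z)|_p}{\prod_i(1-e^{-\omega_i})}\/.
\]
It is the contribution of $p$ to the equivariant $\chi_y$-genus of $Z$.
Weber \cite{We} studied it as an invariant of singularities, in the variables
\[
\delta:=-1-y\/,\qquad S_\omega:=e^{-\omega}-1\/.
\]
We say that $Z$ is {\em positive at $p$} if
\begin{equation}\label{E:pos}
h_Z(p)\cdot\prod_i S_{\omega_i}\ \in\ \N[\delta,S_{\omega_1},\dots,S_{\omega_n}]\/.
\end{equation}
The $S_{\omega_i}$ are usually algebraically dependent, so \eqref{E:pos} asks for
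one expression with nonnegative integer coefficients. Note that the variables
are attached to the tangent weights themselves, and not to a basis of the weight
lattice.

Weber proved positivity for simplicial toric varieties, and Rychlewicz \cite{Ry}
extended this to all toric varieties. For Schubert varieties Weber verified many
examples, and wrote that the phenomenon `remains mysterious'. Our first goal is
to settle this problem. Let $G$ be a connected complex reductive group, with a
Borel subgroup $B$ and a maximal torus $T\subseteq B$.

\begin{theorem}[cf.~Corollaries \ref{cor:schubert} and \ref{cor:grass}]\label{thm:A}
In any flag manifold $G/Q$, all Schubert cells and all Schubert varieties are
positive at every $T$-fixed point $p$. In a Grassmannian one needs only the
weights of the $T$-stable curves through $p$ which lie in the Schubert variety.
\end{theorem}

Our main result identifies what toric varieties and flag manifolds have in
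common. Both are toroidal spherical varieties, and both have {\em minimal rank}
in the sense of Ressayre \cite{Re}: their open $G$-orbit $G/H$ has rank
$\rk G-\rk H$. The regular compactifications of a reductive group and the
varieties of complete skew forms also have minimal rank. The varieties of
complete quadrics do not.

\begin{theorem}[cf.~Corollary \ref{cor:pos} and Theorem \ref{thm:converse}]\label{thm:B}
For a smooth projective toroidal spherical $G$-variety $X$, the following are
equivalent:

(a) $X$ has minimal rank.

(b) Every $B$-orbit in $X$ is positive at every $T$-fixed point of every closed
$G$-orbit.
\end{theorem}

When (a) holds there are no other $T$-fixed points. Moreover (a) implies (b) even
if $X$ is singular; see Theorem \ref{thm:singular}. For $G=T$ this is the theorem
of Weber and Rychlewicz.

The proof moves the fixed point, one simple reflection at a time, to a point
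near which all $B$-orbits are products of lines, punctured lines and points.
Each move is governed by the action of the Hecke algebra on the set of
$B$-orbits \cite{Kn,MS}. In minimal rank the coefficients which occur are $1$,
$q$ and $q-1$, where $q=-y=1+\delta$, and we obtain a formula without
subtractions (Theorem \ref{thm:walk}). In all other cases a coefficient $-1$
appears at $q=1$. We show that it is visible in the Chern-Schwartz-MacPherson
(CSM) class, which is the leading term of the Hirzebruch class.

For flag manifolds the recursion is that of the left Demazure-Lusztig operators
of Mihalcea, Naruse and Su \cite{MNS}. In that case our formula is a variant of
the restriction formulas for stable bases of Su \cite{Su} and of Su, Zhao and
Zhong \cite{SZZ}, which apply to motivic Chern classes by \cite{AMSS1,FRW}, and
of the Yang-Baxter expansions of Lascoux, Leclerc and Thibon \cite{LLT}. To our
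knowledge these formulas have not been applied to Weber's problem. Their
extension to spherical varieties, the equivalence in Theorem \ref{thm:B}, and the
second assertion of Theorem \ref{thm:A} appear to be new.

\section{Preliminaries}
\subsection{Localized Hirzebruch classes}\label{ss:loc}
Varieties are complex and quasi-projective. Let $\K_0^T(var/X)$ be the
Grothendieck group of $T$-varieties over $X$. For $X$ smooth, the homomorphism
$MC_y:\K_0^T(var/X)\to\K_T(X)[y]$ sends the identity of $X$ to
$\sum_i y^i[\wedge^iT^*X]$. It commutes with proper push-forwards, with
restriction to $T$-stable open sets, and with exterior products
\cite{BSY,FRW,AMSS1}. Thus $h_Z(p)$ is defined for any $Z\in \K_0^T(var/X)$. It
is additive, it is multiplicative for products, and it can be computed in any
$T$-stable open neighborhood of $p$.

For a nonzero weight $\omega$ set
\[
q:=-y=1+\delta\/,\qquad
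\theta_\omega:=\frac{1+ye^{-\omega}}{1-e^{-\omega}}=q+\frac{\delta}{S_\omega}\/.
\]
In the line $\C_\omega$ of weight $\omega$, the origin, the whole line and the
punctured line have localized classes $1$, $\theta_\omega$ and $\theta_\omega-1$.
A direct calculation gives
\begin{equation}\label{E:theta}
\theta_\omega+\theta_{-\omega}=1+q\/,\qquad
1-\theta_{-\omega}=\frac{\delta}{S_\omega}\/,\qquad
\theta_\omega-1=\frac{\delta(1+S_\omega)}{S_\omega}\/.
\end{equation}
Call $1$, $q$, $\theta_\omega$, $\theta_\omega-1$ and $\delta/S_\omega$ the
{\em elementary factors} of weight $\omega$. After multiplication by $S_\omega$,
each of them belongs to $\N[\delta,S_\omega]$.

\subsection{Leading terms}
Let $c_*^T$ be Ohmoto's equivariant CSM transformation \cite{Oh}. For a
$T$-invariant constructible function $\phi$ put
\[
c_\phi(p):=\frac{c_*^T(\phi)|_p}{\prod_i\omega_i}\/,
\]
a rational function on $\mathrm{Lie}(T)$. For $Z\in\K_0^T(var/X)$ let $e(Z)$ be
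the function recording the Euler characteristics of the fibers over $X$.

\begin{lemma}\label{lem:lead}
Let $\xi\in\mathrm{Lie}(T)$ satisfy $\omega_i(\xi)\neq0$ for all $i$. Substitute
$e^{-\lambda}\mapsto e^{\delta\lambda(\xi)}$ in $h_Z(p)$, for all weights
$\lambda$. As $\delta\to0$, the result tends to $c_{e(Z)}(p)(\xi)$.
\end{lemma}
\begin{proof}
Expand the exponentials and write $h_Z(p)=\sum_{d\ge -n}h_d$, where $h_d$ is
polynomial in $y$ and homogeneous of degree $d$ in the weights. The substitution
multiplies $h_d$ by $(1+y)^d$, and the resulting series converges for small
$\delta\ne0$. This series is the restriction to $p$ of the normalized equivariant
Hirzebruch class of $Z$, divided by $\prod_i\omega_i$. By \cite[\S6.1]{AMSS2},
the components of that class are polynomials in $y$, and its value at $y=-1$ is
$c_*^T(e(Z))$.
\end{proof}

Under this limit $\delta/S_\omega$ tends to $1/\omega$, and $\theta_\omega$ tends
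to $1+1/\omega$.

\subsection{Spherical data}\label{ss:sph}
The roots of $B$ are taken to be positive. We write $B^-$ for the opposite Borel
subgroup, $W$ for the Weyl group, and $P_s\supset B$ for the minimal parabolic
subgroup of a simple reflection $s$. The rank of an algebraic group is the
dimension of a maximal torus.

A normal $G$-variety is {\em spherical} if it has finitely many $B$-orbits. It is
{\em toroidal} if, in addition, every $B$-stable prime divisor containing a
$G$-orbit is $G$-stable. The {\em rank} of a $B$-orbit $Bx$ is $\rk G-\rk B_x$.
The rank of a spherical variety is the rank of its open $B$-orbit.

Fix a point $x$ of a spherical variety and a simple reflection $s$. Partition
the projective line $P_s/B$ according to the $B$-orbit containing $g^{-1}x$, for
$gB\in P_s/B$. The parts are the orbits of the stabilizer of $x$ in $P_s$. One
of the following three cases occurs; see \cite[\S3]{Kn} and \cite[\S1]{Br}.
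\begin{itemize}
\item[(G)] There is one part, and $P_sx$ is a single $B$-orbit.
\item[(U)] The parts are an affine line and a point. They correspond to an open
$B$-orbit $\cO_+$ and a closed $B$-orbit $\cO_-$ in $P_sx$, of the same rank. The
action map $P_s\times^B\cO_-\to P_sx$ is an isomorphism.
\item[(T/N)] One part is a copy of $\C^*$. It corresponds to the open $B$-orbit
$\cO_+$ in $P_sx$. The two remaining points correspond to one or two $B$-orbits,
of rank $\rk\cO_+-1$.
\end{itemize}
Case (T/N) occurs exactly when the image of the stabilizer in
$\mathrm{Aut}(P_s/B)$ contains no nontrivial unipotent element. A $B$-orbit $\cO$
which is not open in $G\cO$ fails to be open in $P_s\cO$ for some $s$, since
otherwise its closure would be $G$-stable. Hence every $B$-orbit can be
{\em raised}, in finitely many such steps, to the open $B$-orbit of its
$G$-orbit.

We also need the local structure theorem; see \cite{BLV} and \cite[\S29]{Ti}. Let
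$X$ be projective and toroidal, of rank $r$. Let $P\supseteq B$ be the stabilizer
of the open $B$-orbit, $N$ its unipotent radical, $L\supseteq T$ its Levi
subgroup, and $\Phi_N$ the set of roots of $N$. Each closed $G$-orbit contains a
unique $B^-$-fixed point $z$, whose stabilizer is the parabolic subgroup opposite
to $P$. This point has a $P$-stable open neighborhood
\begin{equation}\label{E:LST}
X_z\simeq N\times A\/.
\end{equation}
Here $A\ni z$ is $L$-stable, $[L,L]$ acts trivially on it, and $A$ is an affine
toric variety of dimension $r$ for a quotient of $T$, with fixed point $z$. A
$G$-orbit meets $X_z$ if and only if its closure contains $z$. The intersection
is then its open $B$-orbit, and is the product of $N$ with a $T$-orbit in $A$.
Closures of $G$-orbits are again toroidal.

If $X$ is smooth, then $A=\C_{\gamma_1}\times\dots\times\C_{\gamma_r}$ with
$\gamma_1,\dots,\gamma_r$ linearly independent. In particular the complement of
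the open $G$-orbit is a simple normal crossing divisor, a $G$-orbit of
codimension $c$ has rank $r-c$, and the $G$-orbits of rank $0$ are closed. The
$T$-fixed points of $Gz$ are the points $wz$, with $w$ of minimal length in
$wW_L$. They are isolated in $X^T$, and the tangent weights at $wz$ are
\begin{equation}\label{E:weights}
w\alpha\quad(\alpha\in\Phi_N)\/,\qquad w\gamma_1,\dots,w\gamma_r\/.
\end{equation}

\subsection{Minimal rank}
A spherical variety with open $G$-orbit $G/H$ has {\em minimal rank} if its rank
equals $\rk G-\rk H$. The following facts go back to Ressayre \cite{Re}; we
include the short proofs.

\begin{lemma}\label{lem:minrank}
(a) A spherical homogeneous space $G/H$ has minimal rank if and only if case
{\rm(T/N)} does not occur in it.

(b) Let $X$ be smooth, projective, toroidal and of minimal rank. Then all
$G$-orbits in $X$ have minimal rank, and all $T$-fixed points lie in closed
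$G$-orbits.
\end{lemma}
\begin{proof}
(a) Raising an orbit preserves its rank in case (U) and increases it in case
(T/N). So the open $B$-orbit has the largest rank, and (T/N) is absent exactly
when all ranks agree. The smallest rank is $\rk G-\rk H$, because a maximal torus
of $H$ is conjugate into $B$.

(b) Let $Gx$ have codimension $c$, so that $x$ lies on exactly $c$ boundary
divisors. A maximal torus of $G_x$ has a subtorus $C$, of dimension at least
$\rk G_x-c$, which acts trivially on their $c$ normal lines at $x$. The fixed
locus $X^C$ is smooth, and at $x$ it is transversal to each of these divisors.
Hence it meets the open orbit $G/H$, and $\rk H\ge\rk G_x-c$. Therefore
\[
\rk(Gx)=\rk G-\rk H-c\ \le\ \rk G-\rk G_x\/.
\]
The opposite inequality always holds, so $Gx$ has minimal rank. If $x$ is fixed
by $T$, then this rank is $0$ and $Gx$ is closed.
\end{proof}

\section{Demazure-Lusztig operators on Borel orbits}
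\subsection{The recursion}
In this section $X$ is a smooth spherical $G$-variety, $p$ is an isolated
$T$-fixed point, and $s$ is a simple reflection, with simple root $\alpha$ and
representative $\dot s\in G$. The group $W$ acts on weights, and fixes $y$. For a
$B$-stable locally closed subset $Z\subseteq X$, define
\[
s*Z:=[BsB\times^BZ\to X]\in\K_0^T(var/X)\/,
\]
where the morphism is given by the action.

\begin{prop}\label{prop:rec}
The following identity holds:
\begin{equation}\label{E:rec}
\theta_\alpha\cdot s\big(h_Z(sp)\big)=h_{s*Z}(p)+\frac{\delta}{S_\alpha}\,h_Z(p)\/.
\end{equation}
\end{prop}
\begin{proof}
Let $M:=P_s\times^BX$ and $\widetilde Z:=P_s\times^BZ\subseteq M$. The map
$[g,x]\mapsto(gB,gx)$ identifies $M$ with $P_s/B\times X$, and the action map
$M\to X$ with the second projection. Since $P_s=B\sqcup BsB$, the class of
$\widetilde Z\to X$ is $[Z]+s*Z$. By base change to $p$ and the localization
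formula on $P_s/B$ (see \cite[\S5.11]{CG}),
\[
h_Z(p)+h_{s*Z}(p)=h_{\widetilde Z}(B,p)+h_{\widetilde Z}(sB,p)\/.
\]
Let $U_{\pm\alpha}\simeq\C_{\pm\alpha}$ be the root subgroups. There are
$T$-equivariant open embeddings
\begin{align*}
U_{-\alpha}\times X&\to M\/,&(u,x)&\mapsto[u,x]\/;\\
U_{\alpha}\times X&\to M\/,&(u,x)&\mapsto[u\dot s,\dot s^{-1}x]\/.
\end{align*}
They send $(1,p)$ to $(B,p)$ and to $(sB,p)$. The preimages of $\widetilde Z$ are
$U_{-\alpha}\times Z$ and $U_\alpha\times\dot sZ$. Translation by $\dot s$ twists
the $T$-action by $s$, so $h_{\dot sZ}(p)=s(h_Z(sp))$. It follows that
\[
h_Z(p)+h_{s*Z}(p)=\theta_{-\alpha}\,h_Z(p)+\theta_\alpha\,s\big(h_Z(sp)\big)\/.
\]
Now use the second identity in \eqref{E:theta}.
\end{proof}

Suppose that case (T/N) does not occur in $X$. For a root $\beta$, define a matrix
$\sR_s(\beta)$ with rows and columns indexed by the $B$-orbits. It is block
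diagonal, with one block for each $P_s$-orbit. The blocks in cases (G) and (U)
are, respectively,
\begin{equation}\label{E:R}
\big(\theta_\beta\big)\qquad\text{and}\qquad
\begin{pmatrix}\delta/S_\beta&1\\ q&\theta_\beta-1\end{pmatrix}\/,
\end{equation}
the latter in the order $\cO_-,\cO_+$. All nonzero entries are elementary factors
of weight $\beta$.

\begin{corol}\label{cor:R}
If case {\rm(T/N)} does not occur in $X$, then for every $B$-orbit $\cO$,
\[
\theta_{-\alpha}\,h_\cO(sp)=\sum_{\cO'}\sR_s(-\alpha)_{\cO,\cO'}\;s\big(h_{\cO'}(p)\big)\/.
\]
\end{corol}
\begin{proof}
If $Z$ is $P_s$-stable, then $s(h_Z(sp))=h_Z(p)$, and \eqref{E:rec} gives
$h_{s*Z}(p)=q\,h_Z(p)$. This applies in case (G). In case (U) we have
$s*\cO_-=[\cO_+]$, and $\cO_-\sqcup\cO_+$ is $P_s$-stable. By additivity,
\[
h_{s*\cO_+}(p)=q\,h_{\cO_-}(p)+(q-1)\,h_{\cO_+}(p)\/.
\]
In both cases the right hand side of \eqref{E:rec}, for $Z=\cO$, is
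$\sum_{\cO'}\sR_s(\alpha)_{\cO,\cO'}h_{\cO'}(p)$. Apply $s$ to both sides.
\end{proof}

\subsection{The leading term of the recursion}
We now allow all three cases. For a $B$-invariant constructible function $\phi$,
define
\[
(\st_s\phi)(x):=\int_{(P_s/B)\setminus\{B\}}\phi(g^{-1}x)\,d\chi(gB)\/,
\]
an integral with respect to the Euler characteristic. Then $\st_s\phi$ is again
$B$-invariant, and $e(s*Z)=\st_s\one_Z$. The partitions of $P_s/B$ described in
\S\ref{ss:sph} give
\begin{equation}\label{E:ts}
\begin{aligned}
(\st_s\phi)(\cO_+)&=\phi(\cO_-)&&\text{in case (U)}\/,\\
(\st_s\one_{\cO_+})(\cO_+)&=-1&&\text{in case (T/N)}\/.
\end{aligned}
\end{equation}
Indeed, the open part with the point $B$ removed has Euler characteristic $0$ in
the first case, and $-1$ in the second. Apply Lemma \ref{lem:lead} to
\eqref{E:rec}, and extend by linearity from orbits to all $\phi$. We obtain
\begin{equation}\label{E:csmrec}
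s\big(c_\phi(sp)\big)=\frac{\alpha\,c_{\st_s\phi}(p)+c_\phi(p)}{1+\alpha}\/.
\end{equation}

\section{Positivity in minimal rank}
\subsection{A formula in terms of walks}
Let $X$ be smooth, projective and toroidal. Fix a closed $G$-orbit $Gz$, with $z$
as in \S\ref{ss:sph}. Let $\cO$ be a $B$-orbit, and let $\cO^\circ$ be the open
$B$-orbit in $G\cO$. If $z\in\overline{G\cO}$, there is a subset
$I\subseteq\{1,\dots,r\}$ such that, under \eqref{E:LST}, $\cO^\circ$ is the
product of $N$ with the set of points of $A$ whose nonzero coordinates are those
in $I$. Therefore
\begin{equation}\label{E:base}
h_{\cO^\circ}(z)=\prod_{\alpha\in\Phi_N}\theta_\alpha\ \prod_{i\in I}(\theta_{\gamma_i}-1)\/.
\end{equation}
The other $B$-orbits in $G\cO$ do not meet $X_z$, so their classes at $z$ vanish.

Let $w$ be of minimal length in $wW_L$. Choose a reduced word $w=s_1\cdots s_l$,
let $\alpha_j$ be the simple root of $s_j$, and put
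\[
\beta_j:=-s_1\cdots s_{j-1}(\alpha_j)\/,\qquad 1\le j\le l\/.
\]
The $\beta_j$ are the distinct negative roots of the form $w\alpha$ with
$\alpha>0$. Since $w$ keeps the positive roots of $L$ positive, they are exactly
the negative roots in $w\Phi_N$.

\begin{theorem}\label{thm:walk}
Assume that $X$ has minimal rank. If $z\in\overline{G\cO}$, then
\begin{equation}\label{E:walk}
h_\cO(wz)=\prod_{\substack{\alpha\in w\Phi_N\\ \alpha>0}}\theta_\alpha\ \cdot\
\prod_{i\in I}(\theta_{w\gamma_i}-1)\ \cdot\
\sum\ \prod_{j=1}^l\sR_{s_j}(\beta_j)_{\cO_{j-1},\cO_j}\/,
\end{equation}
where the sum is over all sequences of $B$-orbits
$\cO=\cO_0,\cO_1,\dots,\cO_l=\cO^\circ$. If $z\notin\overline{G\cO}$, then
$h_\cO(wz)=0$.
\end{theorem}
\begin{proof}
The last assertion is clear, since then $wz\notin\overline\cO$. By Lemma
\ref{lem:minrank}, case (T/N) does not occur in $X$. Apply Corollary \ref{cor:R}
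successively for $s_1,\dots,s_l$. The result is
\[
\Big(\prod_{j=1}^l\theta_{\beta_j}\Big)\,h_\cO(wz)=
\sum_{\cO'}\big(\sR_{s_1}(\beta_1)\cdots\sR_{s_l}(\beta_l)\big)_{\cO,\cO'}\;
w\big(h_{\cO'}(z)\big)\/.
\]
Only orbits $\cO'\subseteq G\cO$ occur, so only $\cO'=\cO^\circ$ contributes. By
\eqref{E:base}, $w(h_{\cO^\circ}(z))$ is the product of the first two factors in
\eqref{E:walk} with $\prod_j\theta_{\beta_j}$. Cancelling
$\prod_j\theta_{\beta_j}$ gives the formula.
\end{proof}

\begin{corol}\label{cor:pos}
Let $X$ be smooth, projective, toroidal and of minimal rank. Then every
$B$-stable locally closed subset of $X$ is positive at every $T$-fixed point.
\end{corol}
\begin{proof}
By additivity it suffices to treat a $B$-orbit, and by Lemma
\ref{lem:minrank}(b) the fixed point has the form $wz$. Compare \eqref{E:walk}
with the list \eqref{E:weights}. Each nonzero term is a product of one elementary
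factor for each tangent weight; for $w\gamma_i$ with $i\notin I$ this factor is
$1$.
\end{proof}

\subsection{Schubert cells}
A flag manifold $X=G/Q$ is toroidal of rank $0=\rk G-\rk Q$. Its $B$-orbits are
the Schubert cells $X(u)^\circ$, for $u\in W/W_Q$, with closures $X(u)$. The pair
$(X(u)^\circ,s)$ is in case (G) if $su=u$. Otherwise it is in case (U), with
partner $X(su)^\circ$.

\begin{corol}\label{cor:schubert}
The Schubert cells and the Schubert varieties in $G/Q$ are positive at every
$T$-fixed point.
\end{corol}

\begin{remark}
Let $\mathsf P_{v,u}\in\N[q]$ be the Poincar\'e polynomial of the local
intersection cohomology of $X(u)$ along $X(v)^\circ$. These stalks are pure and
of Hodge-Tate type \cite{KT}. The intersection cohomology version of
$h_{X(u)}(p)$ is therefore $\sum_v\mathsf P_{v,u}(q)\,h_{X(v)^\circ}(p)$. As
$q=1+\delta$, it also satisfies \eqref{E:pos}.
\end{remark}

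\begin{example}
Let $X=\mathrm{Gr}(2,4)$, let $p$ be the $B$-fixed point, and let $\cO$ be the
open cell. Near $p$, this is the set of invertible matrices in the space of
$2\times2$ matrices. With the standard numbering of the simple reflections,
$w=s_2s_1s_3s_2$. Write $\theta_j$ and $S_j$ for $\theta_{\beta_j}$ and
$S_{\beta_j}$. Two walks contribute. One never leaves $\cO$. The other descends
to the cell of codimension one at the first step, and returns at the last. Thus
\[
h_\cO(p)=(\theta_1-1)\theta_2\theta_3(\theta_4-1)+q(\theta_2-1)(\theta_3-1)\/,
\]
and $S_1S_2S_3S_4\,h_\cO(p)$ equals $\delta^2$ times
\begin{multline*}
(1+S_1)(1+S_4)(\delta+S_2+\delta S_2)(\delta+S_3+\delta S_3)\\
+(1+\delta)S_1S_4(1+S_2)(1+S_3)\/.
\end{multline*}
Letting all $S_j$ tend to infinity in $h_\cO(p)$ gives $q(q-1)^2(q+1)$, the order
of $\mathrm{GL}_2(\mathbb F_q)$.
\end{example}

Condition \eqref{E:pos} refers to the ambient manifold. Since the terms of
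\eqref{E:walk} cannot cancel, the weights which actually occur in it are
controlled by the singularity itself. Let $Z\subseteq G/Q$ be a union of Schubert
cells, and let $p=wz$. Denote by $\Sigma$ the set of tangent weights $\omega$ for
which $\theta_\omega$, $\theta_\omega-1$ or $\delta/S_\omega$ is a factor of a
nonzero term of \eqref{E:walk}, for some cell in $Z$. By construction,
\begin{equation}\label{E:Sigma}
h_Z(p)\prod_{\omega\in\Sigma}S_\omega\ \in\ \N[\delta,S_\omega:\omega\in\Sigma]\/.
\end{equation}

\begin{prop}\label{prop:rays}
If $\beta\in\Sigma$ spans an extremal ray of the cone generated by $\Sigma$, then
$\overline Z$ contains a $T$-stable curve through $p$ with tangent weight $\beta$.
\end{prop}
\begin{proof}
The chart $V=\dot wNz$ is isomorphic to a representation of $T$. Its weights are
pairwise non-proportional and lie in an open half-space. Suppose that the axis
$\C_\beta\subseteq V$ is not contained in $\overline Z$. Then it meets
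$\overline Z$ at most in the origin.

By resolution of singularities, $MC_y(Z)|_V$ is a $\mathbb Z[y]$-linear
combination of classes of equivariant coherent sheaves supported on
$\overline Z\cap V$. The class $h_Z(p)$ is the same combination of the characters
of their modules of sections. By the graded Nakayama lemma, these modules are
finite over $\C[V/\C_\beta]$. Hence $h_Z(p)\prod_{\omega\ne\beta}S_\omega$, the
product being over all other tangent weights, is a Laurent polynomial.

Since $\beta$ is extremal, there is a real $\xi\in\mathrm{Lie}(T)$ such that
$\beta(\xi)=0$, all other weights in $\Sigma$ are positive on $\xi$, and no other
tangent weight vanishes on $\xi$. Let $\xi'\to\xi$ with $\beta(\xi')>0$, and
evaluate at $\delta=1$ and $e^{-\lambda}=e^{\lambda(\xi')}$. By the previous
paragraph, $h_Z(p)$ stays bounded. On the other hand, all nonzero terms of
\eqref{E:walk} are positive, and one of them tends to infinity because
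$\beta\in\Sigma$. This is a contradiction.
\end{proof}

\begin{corol}\label{cor:grass}
Let $Z$ be a Schubert cell or a Schubert variety in a Grassmannian, and let $E$
be the set of weights of the $T$-stable curves in $\overline Z$ through a fixed
point $p$. Then
\[
h_Z(p)\prod_{\omega\in E}S_\omega\ \in\ \N[\delta,S_\omega:\omega\in E]\/.
\]
\end{corol}
\begin{proof}
The tangent weights at $p$ are the vertices of a product of two simplices, lying
in an affine hyperplane which misses the origin. So every element of $\Sigma$ is
extremal, and $\Sigma\subseteq E$ by Proposition \ref{prop:rays}. Now apply
\eqref{E:Sigma}.
\end{proof}

We do not know whether Corollary \ref{cor:grass} holds in every $G/Q$, with $E$
the set of weights of the Zariski tangent space of $\overline Z$ at $p$.

\subsection{The singular case}
Let $X$ be a projective $T$-variety, possibly singular, with finitely many fixed
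points. Then $MC_y$ takes values in the Grothendieck group of equivariant
coherent sheaves, with $y$ adjoined \cite{FRW,AMSS2}. After extending scalars to
the fraction field of $\K_T(pt)$, this group has a basis formed by the classes of
the fixed points \cite{Th}. We define $h_Z(p)$ as the coefficient of $p$ in
$MC_y(Z)$. This agrees with the earlier definition when $X$ is smooth. Under a
proper map, the classes at the fixed points of each fiber add up. Positivity is
defined by \eqref{E:pos}, using the weights of the Zariski tangent space $T_pX$.

\begin{theorem}\label{thm:singular}
Let $X$ be a projective toroidal variety of minimal rank. Then $X^T$ is finite,
and every $B$-orbit $\cO\subseteq X$ is positive at every fixed point.
\end{theorem}
\begin{proof}
A suitable subdivision of the fan of $X$ gives a smooth projective toroidal
resolution $\widetilde X\to X$, which is an isomorphism over the open $G$-orbit
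\cite[\S29]{Ti}. Every fixed point of $X$ lifts to $\widetilde X$. So by Lemma
\ref{lem:minrank}(b), $X^T$ is finite and consists of points $wz$. If case (T/N)
occurred at a point of $X$, it would occur at any point above it, since the
stabilizer only shrinks. Thus all $G$-orbits of $X$ have minimal rank. Replacing
$X$ by $\overline{G\cO}$, we may assume that $\cO$ lies in the open $G$-orbit.

Over $X_z=N\times A$ the resolution is $N\times\widetilde A$, with
$\widetilde A\to A$ a toric resolution. The fixed points above $wz$ are the
points $w\tilde z$, for $\tilde z\in\widetilde A^T$. In \eqref{E:walk} for
$w\tilde z$, only the middle factor depends on $\tilde z$. The sum of the middle
factors is $w(F)$, where
\[
F=\sum_{\tilde z}\prod_{i=1}^r\big(\theta_{\gamma_i(\tilde z)}-1\big)
=\delta^r\sum_{\tilde z}\prod_{i=1}^r\frac1{1-e^{\gamma_i(\tilde z)}}
=\delta^r\sum_{m\in\Gamma}e^m\/.
\]
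Here $\Gamma$ is the saturated monoid formed by the negatives of the weights of
$\C[A]$. The last equality, an identity of rational functions, is the
localization formula for the structure sheaf of $\widetilde A$, with all weights
negated; recall that $A$ has rational singularities.

It remains to show that $F$ is positive with respect to the weights of $T_zA$,
which generate $\Gamma$. This is the toric case \cite{We,Ry}, and we recall an
argument. Triangulate the cone spanned by $\Gamma$ without adding rays. Then
$\Gamma$ is the disjoint union of its intersections with the relative interiors
of the cones of the triangulation. Consider one such cone, with primitive
generators $\rho_1,\dots,\rho_k\in\Gamma$. These are distinct weights of $T_zA$.
Each point of $\Gamma$ in its relative interior is uniquely of the form
$\sum n_i\rho_i-b$, with integers $n_i\ge1$ and $b\in\Gamma\cap\sum[0,1)\rho_i$.
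So this cone contributes
\[
\delta^r\sum_b\frac{e^{-b}}{S_{\rho_1}\cdots S_{\rho_k}}
\]
to $F$. Each $e^{-b}$ is a product of factors $1+S_\gamma$, with $\gamma$ a
weight of $T_zA$. This finishes the proof.
\end{proof}

\section{Failure of positivity outside minimal rank}
We begin with the smallest example.

\begin{example}
Let $\mathrm{PGL}_2$ act diagonally on $X=\PP^1\times\PP^1$. This is a toroidal
variety of rank $1$, and its open orbit $\mathrm{PGL}_2/T$ does not have minimal
rank. At the $B$-fixed point $p$ both tangent weights equal the negative root.
Near $p$, the open $B$-orbit $\cO$ is the complement of three lines through the
origin of a plane. Dropping the subscripts,
\[
h_\cO(p)=\theta^2-3(\theta-1)-1=(\theta-1)(\theta-2)\/,
\]
so that $S^2h_\cO(p)=\delta(1+S)(\delta+\delta S-S)$. The coefficient of
$\delta S$ is $-1$.
\end{example}

In general we prove more than the failure of \eqref{E:pos}: no expression without
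subtractions exists, even with denominators.

\begin{theorem}\label{thm:converse}
Let $X$ be a smooth projective toroidal variety which does not have minimal rank.
Then there are a $B$-orbit $\cO$ and a $T$-fixed point $p$ in a closed $G$-orbit
such that $h_\cO(p)$ takes a negative value at a real point where $\delta>0$ and
$S_\omega>0$ for all tangent weights $\omega$ at $p$.
\end{theorem}
\begin{proof}
We first choose the closed orbit. Take a strictly dominant cocharacter $\eta$ of
$T$ whose fixed locus is $X^T$. By Bia{\l}ynicki-Birula \cite{BB}, some component
of $X^T$ has no tangent weight which is negative on $\eta$. At a point $x$ of this
component, all weights of the tangent space of $B^-x$ are negative roots. Hence
this tangent space is zero, and $x$ is fixed by $B^-$. As $B^-$ has finitely many
orbits, the component is a single point $z$. The orbit $Gz$ is closed, and all
tangent weights at $z$ are positive on $\eta$. So at each fixed point $p=wz$ the
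tangent weights lie in an open half-space. Write $\nu_p:=\prod_iw\gamma_i$ for
the product of the weights normal to $Gz$ at $p$.

Next we compute the top degree part of the CSM class. Let $X^\circ$ be the open
$G$-orbit and $\cO^\circ$ the open $B$-orbit. Let $\phi$ be a $B$-invariant
constructible function vanishing outside $X^\circ$; note that $\st_s\phi$ has the
same property. We claim that for any simple reflections $s_1,\dots,s_l$, with
$p=s_1\cdots s_lz$, and for generic $\xi\in\mathrm{Lie}(T)$,
\begin{equation}\label{E:top}
\lim_{t\to\infty}\big(\nu_p\,c_\phi(p)\big)(t\xi)=(\st_{s_l}\cdots\st_{s_1}\phi)(\cO^\circ)\/.
\end{equation}
For $l=0$, formula \eqref{E:base} and Lemma \ref{lem:lead} give
\[
\nu_z\,c_\phi(z)=\phi(\cO^\circ)\prod_{\alpha\in\Phi_N}\Big(1+\frac1\alpha\Big)\/,
\]
as required. For the inductive step put $p'=s_2\cdots s_lz$, so that
$s_1(\nu_p)=\nu_{p'}$. By \eqref{E:csmrec}, with $\alpha$ the simple root of
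$s_1$,
\[
s_1\big(\nu_p\,c_\phi(p)\big)=
\frac{\alpha}{1+\alpha}\,\nu_{p'}\,c_{\st_{s_1}\phi}(p')+
\frac1{1+\alpha}\,\nu_{p'}\,c_\phi(p')\/.
\]
By induction the first summand has the stated limit, and the second tends to $0$.
This proves \eqref{E:top}.

By Lemma \ref{lem:minrank}(a), case (T/N) occurs in $X^\circ$. Among the
$B$-orbits $\cO\subseteq X^\circ$ which are the open orbit $\cO_+$ of a case
(T/N) for some simple reflection $s$, choose one of largest dimension. Raise it
to $\cO^\circ$. By maximality every step is in case (U). We obtain orbits
$\cO^\circ=\cO^0,\cO^1,\dots,\cO^k=\cO$ and simple reflections
$\sigma_1,\dots,\sigma_k$ such that $\cO^{j-1}$ and $\cO^j$ are the orbits
$\cO_+$ and $\cO_-$ of a case (U) for $\sigma_j$. By \eqref{E:ts},
\[
(\st_{\sigma_1}\cdots\st_{\sigma_k}\st_s\one_\cO)(\cO^\circ)=(\st_s\one_\cO)(\cO)=-1\/.
\]
Let $p:=s\sigma_k\cdots\sigma_1z$. Choose a generic real $\xi$ on which all
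tangent weights at $p$ are positive. Then $\nu_p(t\xi)>0$ for $t>0$, and
\eqref{E:top} shows that $c_{\one_\cO}(p)(t\xi)<0$ for $t$ large. Fix such a $t$.
By Lemma \ref{lem:lead}, $h_\cO(p)$ is negative at
$e^{-\lambda}=e^{\delta t\lambda(\xi)}$ for all small $\delta>0$. At such a point
$S_\omega>0$ for every tangent weight $\omega$.
\end{proof}

Corollary \ref{cor:pos} and Theorem \ref{thm:converse} together prove
Theorem \ref{thm:B}.

\end{document}
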